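\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stability and birth-death chains]{Stability on $\{0,1,2,\dotsc\}$: a short proof\\ for birth-death chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liggett and Vandenberg-Rodes determined which birth-death chains preserve \emph{t-stability}, a real-zeros property of the probability generating function. We give a short, self-contained proof of their theorem. Sufficiency is reduced to one discrete death step, which is handled by checking signs at the critical points of a polynomial. Necessity follows from Laguerre's inequality.
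\end{abstract}

\maketitle

\section{Introduction}

The zeros of a probability generating function say a good deal about the underlying distribution, much as the zeros of a partition function do in the theory of Lee and Yang \cite{leeyang}. If the generating function is a polynomial with only real zeros, the distribution is that of a sum of independent Bernoulli variables; see \cite{pitman} for consequences. The multivariate form of this property is called \emph{stability}, and Borcea, Br\"and\'en and Liggett \cite{BBL} built a theory of negative dependence on it.

Liggett and Vandenberg-Rodes \cite{LV} carried that theory over to unbounded occupation numbers by passing to limits of stable measures, which they called \emph{t-stable}. On $\N=\{0,1,2,\dotsc\}$ these are the laws of sums of a Poisson variable and countably many Bernoulli variables, all independent. (The definition is recalled in Section 2.) Our purpose is to give a simpler proof of their main theorem.

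\begin{thm}[\cite{LV}]\label{main}
A non-explosive birth-death chain on $\N$, with birth rates $\beta_k$ and death rates $\delta_k$, preserves t-stability if and only if there are constants $b,d_1,d_2$ such that
\[
\beta_k=b\quad\text{and}\quad \delta_k=d_1k+d_2k^2\qquad\text{for all }k\in\N.
\]
\end{thm}

The statement in \cite{LV} also assumes that infinitely many rates are non-zero, which we will not need. The best known chain covered by the theorem counts the blocks of Kingman's coalescent \cite{kingman}, and has $\beta_k=0$, $\delta_k=\binom k2$.

The difficulty lies in the quadratic death rates. They act on generating functions through the operator $z(1-z)\partial^2$, where $\partial=d/dz$, and the resulting semigroup does not preserve all polynomials with real zeros. It therefore falls outside the classification of Borcea and Br\"and\'en \cite{BB}, and outside Wei's recent classification of generators \cite{wei}, which requires the coefficient of $\partial^2$ to be non-positive on the whole real line. Br\"and\'en \cite{branden} has now characterized the operators preserving zeros on a half-line, but to apply his criterion one would still have to locate the zeros of the images of all the polynomials $z^k(z+s)^r$.

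The only earlier proof we know of is the original one. It follows each multiple zero as it splits, using the zeros of Hermite polynomials away from the origin and those of Kummer's function at the origin. Births are then added by Trotter's theorem for unbounded generators on $\ell^1(\N)$, which calls for a common core. Here we discretize time instead. A single death step keeps the zeros simple and negative, because it does not change the sign of the generating function at its critical points. Thus no multiple zero has to be resolved. On a finite state space a birth step is a death step for the vacancies, so the same observation covers births, and the two are combined by multiplying matrices.

Several of the ingredients are not new. Counting sign changes at interlacing points is a classical way to find real zeros; see for example \cite{liuwang}. Our death step is a variable-coefficient analogue of the operator $1-h\partial^2$, whose powers give the familiar proof that $e^{-t\partial^2}$ preserves real zeros (see \cite{cc} for such operators). Treating births and deaths separately goes back to \cite{LV}. So do the two tests used for necessity, namely moving a third zero through a double zero and comparing leading terms at small times \cite[Propositions 4.1 and 4.2]{LV}. We shorten both by applying Laguerre's inequality at a fixed point, so that no zeros need to be tracked. No result of \cite{LV} is used below.

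\section{Stable measures on $\{0,1,2,\dotsc\}$}

This section collects the classical facts we need (compare \cite{ps} and \cite[Chapter VIII]{levin}), together with their short proofs. We identify a probability measure $\mu$ on $\N$ with its generating function $f(z)=\sum_k\mu(k)z^k$. For a power series, $\|\cdot\|$ denotes the sum of the absolute values of the coefficients.

\begin{defn}
A complex polynomial is \emph{stable} if it has no zero with $\Im z>0$. A probability measure on $\N$ is \emph{stable} if its generating function is a stable polynomial. It is \emph{t-stable} if its generating function is a limit of stable polynomials, uniformly on compact subsets of $\C$.
\end{defn}

The zeros of a stable measure lie in $(-\infty,0]$. Hence the stable measures on $\{0,\dotsc,N\}$ are exactly the products
\begin{equation}\label{bern}
f(z)=\prod_{i=1}^N(1-p_i+p_iz),\qquad 0\le p_i\le1 .
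\end{equation}

\begin{prop}\label{closure}
A probability measure $f$ is t-stable if and only if there are stable measures $f_m$ with $\|f_m-f\|\to0$. In that case $f_m\to f$ uniformly on compact subsets of $\C$.
\end{prop}

\begin{proof}
Given such $f_m$, let $\lambda_m$ be the sum of the $p_i$ in \eqref{bern}. Then
\[
f_m(1/2)\le e^{-\lambda_m/2}\quad\text{and}\quad |f_m(z)|\le e^{\lambda_m|z-1|}.
\]
Since $f_m(1/2)\to f(1/2)>0$, the $\lambda_m$ are bounded. So the $f_m$ are locally bounded on $\C$ and converge on the unit disk, and by Vitali's theorem they converge uniformly on compact sets.

For the converse, attach to $g=\sum_k g_kz^k$ its Jensen polynomials
\[
J_ng(z)=\sum_{k=0}^n\frac{n(n-1)\cdots(n-k+1)}{n^k}\,g_kz^k
=z^n\Big[g\Big(\frac1n\frac{d}{dx}\Big)x^n\Big]_{x=1/z}.
\]
If a non-constant polynomial $p$ has no zeros in $\{\Im x<0\}$, then $\Im(p'/p)>0$ there, so $p'-wp$ has no zeros there when $\Im w\le0$. Factoring $g$, we see that $J_ng$ is stable or zero for every stable polynomial $g$. By Hurwitz's theorem, $J_nf$ is stable or zero when $f$ is t-stable. Its coefficients are non-negative, and $\|J_nf-f\|\to0$ by dominated convergence. So we may take $f_n=J_nf/J_nf(1)$ for large $n$.
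\end{proof}

\begin{cor}[Laguerre's inequality]
If $f$ is a t-stable measure, then
\begin{equation}\label{laguerre}
f^{(n)}(x)^2\ge f^{(n-1)}(x)\,f^{(n+1)}(x)\qquad\text{for all real $x$ and all $n\ge1$.}
\end{equation}
\end{cor}

\begin{proof}
A real polynomial $p$ whose zeros $r_i$ are all real satisfies $(p')^2-pp''=p^2\sum_i(x-r_i)^{-2}\ge0$. By Rolle's theorem this applies to the derivatives of the $f_m$ in Proposition \ref{closure}. Now let $m\to\infty$.
\end{proof}

\subsection{Markov chains and stability}
For a non-explosive Markov chain on $\N$, let $T_tf$ be the law at time $t$ when the initial law is $f$. This extends linearly to a contraction for $\|\cdot\|$. The chain \emph{preserves t-stability} if $T_tf$ is t-stable for every t-stable measure $f$ and every $t\ge0$. Proposition \ref{closure} identifies the t-stable measures with the closure of the stable ones, so we have the following.

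\begin{cor}\label{reduce}
The set of t-stable measures is closed for $\|\cdot\|$. A chain preserves t-stability as soon as $T_tf$ is t-stable for all stable measures $f$ and all $t\ge0$.
\end{cor}

\section{Birth-Death Chains}

Let $\{X_t;t\ge0\}$ be the chain that jumps from $k$ to $k+1$ at rate $\beta_k$ and from $k$ to $k-1$ at rate $\delta_k$, where $\delta_0=0$. Its generator acts on polynomials by
\begin{equation}\label{gen}
Lz^k=\beta_k(z^{k+1}-z^k)+\delta_k(z^{k-1}-z^k)=(1-z)(\delta_kz^{k-1}-\beta_kz^k).
\end{equation}
For each polynomial $f$ and each $m\ge0$,
\begin{equation}\label{taylor}
\Big\|T_tf-\sum_{i=0}^m\frac{t^i}{i!}L^if\Big\|=O(t^{m+1})\qquad\text{as }t\downarrow0 .
\end{equation}
To see this, take $f=z^j$ and make the state $j+m+1$ absorbing. The sum is unchanged. The new chain is finite, so for it \eqref{taylor} is the Taylor expansion of a matrix exponential. The two chains agree until absorption, which takes at least $m+1$ jumps at bounded rates and so has probability $O(t^{m+1})$ by time $t$.

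The next two propositions give the ``only if'' part of Theorem \ref{main}. We write $\Delta a_k=a_{k+1}-a_k$.

\begin{prop}\label{quadratic}
If the chain preserves t-stability, then $\beta_k$ and $\delta_k$ are polynomials in $k$ of degree at most two. In particular, $\delta_k=d_1k+d_2k^2$.
\end{prop}

\begin{proof}
Fix $k\ge0$ and $-1<w<0$. For $u<0$, the polynomial
\[
f(z)=z^k(z-w)^2(z-u)
\]
is a positive multiple of a stable measure, so $\phi=T_tf$ satisfies \eqref{laguerre}. By \eqref{taylor} we have $\phi=f+tLf+O(t^2)$, and since $|w|<1$ this expansion may be differentiated and evaluated at $z=w$. As $f(w)=f'(w)=0$,
\[
0\le\phi'(w)^2-\phi(w)\phi''(w)=-t\,f''(w)\,(Lf)(w)+O(t^2).
\]
Therefore
\begin{equation}\label{sign}
f''(w)\,(Lf)(w)\le0 .
\end{equation}
The factor $f''(w)=2w^k(w-u)$ changes sign as $u$ passes through $w$. The other factor is continuous in $u$, so it vanishes at $u=w$. Expanding $z^k(z-w)^3$ and using \eqref{gen}, this says that
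\[
(1-w)\,w^{k+2}\,\big(\Delta^3\delta_k-w\,\Delta^3\beta_k\big)=0 .
\]
Since $w\in(-1,0)$ was arbitrary, $\Delta^3\delta_k=\Delta^3\beta_k=0$ for every $k$. Finally, $\delta_0=0$.
\end{proof}

\begin{prop}\label{constant}
If the chain preserves t-stability, then $\beta_k$ is constant.
\end{prop}

\begin{proof}
By Proposition \ref{quadratic}, $\beta_k$ is a polynomial in $k$, so it is enough to show that it is bounded. Unless it vanishes identically, there is a $j$ with $\beta_n>0$ for all $n\ge j$. Let $\phi=T_tz^j$. For $n\ge j$, the monomial $z^n$ first occurs in $L^iz^j$ when $i=n-j$, and its coefficient there is $\beta_j\cdots\beta_{n-1}$. So by \eqref{taylor},
\[
\phi^{(n)}(0)=\gamma_nt^{n-j}+O(t^{n-j+1}),\qquad
\gamma_n=\frac{n!}{(n-j)!}\,\beta_j\cdots\beta_{n-1}>0 .
\]
Apply \eqref{laguerre} to $\phi$ at $x=0$ and let $t\downarrow0$. This gives $\gamma_n^2\ge\gamma_{n-1}\gamma_{n+1}$ for $n>j$, and hence
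\[
\beta_n\le\frac{n+1}{n+1-j}\,\beta_n=\frac{\gamma_{n+1}}{\gamma_n}\le\frac{\gamma_{j+1}}{\gamma_j}\qquad\text{for all }n\ge j.\qedhere
\]
\end{proof}

We turn to the ``if'' part. Write the death rates as
\begin{equation}\label{rates}
\delta_k=ak+ck(k-1).
\end{equation}
Here $a=\delta_1$ and $c=d_2$ are non-negative, because the rates are. By \eqref{gen}, the death part of the generator is
\[
L^-f=(1-z)(af'+czf'').
\]
For $N\ge1$, let $\mathcal S_N$ be the set of polynomials of degree $N$ that have $N$ distinct negative zeros and satisfy $f(1)=1$. These are the products \eqref{bern} with distinct $p_i\in(0,1)$. They have positive coefficients, and the closure of $\mathcal S_N$ is the set of all stable measures on $\{0,\dotsc,N\}$. The following is the main step of the proof.

\begin{prop}\label{step}
If $a,c,h\ge0$ and $h\delta_N<1$, then $I+hL^-$ maps $\mathcal S_N$ into itself.
\end{prop}

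\begin{proof}
Let $f=\sum_kf_kz^k\in\mathcal S_N$ and $g=f+hL^-f$. Then $g(1)=1$, and the coefficient of $z^k$ in $g$ is $(1-h\delta_k)f_k+h\delta_{k+1}f_{k+1}$. Thus $g$, like $f$, has degree $N$ and positive coefficients. In particular $f$ and $g$ have the same sign at $0$ and near $-\infty$.

Between any two consecutive zeros of $f$, choose a point $y$ with $f'(y)=0$. There $f(y)f''(y)\le0$ by \eqref{laguerre}, and $y(1-y)<0$, so
\[
f(y)g(y)=f(y)^2+hc\,y(1-y)\,f(y)f''(y)>0 .
\]
We now have $N+1$ points at which $g$ has the sign of $f$: one far to the left, the $N-1$ points $y$, and $0$. The sign of $f$ alternates along these points. Hence $g$ has $N$ distinct negative zeros.
\end{proof}

\begin{prop}\label{finite}
Let $b\ge0$. The chain on $\{0,\dotsc,N\}$ with birth rates $b(1-k/N)$ and death rates \eqref{rates} takes stable measures to stable measures.
\end{prop}

\begin{proof}
Let $L^+$ be the birth part of the generator, acting on polynomials of degree at most $N$. The reflection $Rf(z)=z^Nf(1/z)$, which exchanges the states $k$ and $N-k$, is an involution preserving $\mathcal S_N$. Moreover $RL^+R$ generates the death chain with rates $bk/N$. So Proposition \ref{step} shows that both $I+hL^-$ and $I+hL^+=R(I+hRL^+R)R$ preserve $\mathcal S_N$ for small $h>0$. These are finite matrices, and their product is $\exp\big(h(L^++L^-)+O(h^2)\big)$. Therefore
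\[
e^{t(L^++L^-)}=\lim_{m\to\infty}\Big[\Big(I+\frac tmL^+\Big)\Big(I+\frac tmL^-\Big)\Big]^m
\]
maps the closure of $\mathcal S_N$ into itself.
\end{proof}

\begin{proof}[Proof of the ``if'' direction in Theorem \ref{main}]
By Corollary \ref{reduce} we may assume that $X_0$ has a stable law, supported on $\{0,\dotsc,n\}$ say. For $N>n$, let $X^N$ be the chain of Proposition \ref{finite} started from $X_0$, so that the law of $X^N_t$ is stable.

The births of $X$ occur at the points of a Poisson process of rate $b$. Couple the two chains by letting $X^N$ copy $X$, except that a birth from state $k$ is refused with probability $k/N$. After the first refusal they run independently. If $M$ is the number of Poisson points in $[0,t]$, then $X_s\le n+M$ for $s\le t$, and so
\[
P(X^N_t\ne X_t)\le\frac{\E\,[M(n+M)]}{N}\longrightarrow0\qquad\text{as }N\to\infty .
\]
Thus the law of $X_t$ is a limit of stable measures, and is t-stable by Proposition \ref{closure}.
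\end{proof}

\begin{rem}
The same arguments settle the finite state space, which is left aside in \cite{LV}. For $N\ge2$, a birth-death chain on $\{0,\dotsc,N\}$ preserves the stable measures on that set if and only if
\[
\delta_k=ak+ck(k-1),\qquad \beta_k=a'(N-k)+c'(N-k)(N-k-1)
\]
with $a,c,a',c'\ge0$. The proof of Proposition \ref{finite} gives sufficiency, since $RL^+R$ again has rates of the form \eqref{rates}. Conversely, the proof of Proposition \ref{quadratic} applies for $k\le N-3$. Together with $\delta_0=\beta_N=0$ it gives the stated form, with $a=\delta_1\ge0$ and $a'=\beta_{N-1}\ge0$. All generating functions are now polynomials, so \eqref{sign} holds for $f=(z-w)^2$ and every $w<0$. It reads $4w(1-w)(c-wc')\le0$, which forces $c,c'\ge0$.
\end{rem}

\end{document}
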